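\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\wb}{\overline{w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumprime}{\sideset{}{'}\sum}

\title[Singular values of Hankel operators on forms]
{Singular values of Hankel operators on forms on $\C$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D$ be a bounded convex, or more generally $\C$-convex, domain in
$\C^n$, and let $2\leq q\leq n$. We determine every singular value of a
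Hankel operator on $\dbar$-closed $(0,q-1)$-forms, up to constants that
depend only on $n$. No boundary regularity is assumed, and the symbol need
only be locally square integrable. The $k$-th singular value is comparable
to the supremum of those $t$ for which there are $k$ disjoint cells, of a
shape dictated by $\D$ and $q$, on each of which the symbol has mean square
distance at least $t$ from the holomorphic functions. This characterizes
boundedness, compactness, and membership in the Schatten classes. We also
determine the norm and the essential norm on forms with holomorphic
coefficients, where the answer is different. For symbols continuous on the
closure, the known necessary condition for compactness, holomorphy along
$q$-dimensional varieties in the boundary, is sharpened to a two-sided
estimate for the essential norm.
\end{abstract}

\maketitle

\section{Introduction and Results}

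Let $\D$ be a bounded pseudoconvex domain in $\C^n$ and $1\leq q\leq n$. We
write $K^2_{(0,q-1)}(\D)$ for the kernel of $\dbar$ in $L^2_{(0,q-1)}(\D)$,
$\mathbf{P}$ for the orthogonal projection onto this kernel, and
$A^2_{(0,q-1)}(\D)$ for the subspace of forms whose coefficients are
holomorphic. A bounded function $\phi$ defines the Hankel operator
\[
H^{q-1}_\phi f=\phi f-\mathbf{P}(\phi f),\qquad f\in K^2_{(0,q-1)}(\D).
\]
Equivalently, $H^{q-1}_\phi f$ is the solution of least $L^2$ norm of
$\dbar u=\dbar(\phi f)$. We adopt the second description for all
$\phi\in L^2_{loc}(\D)$. The operator is called \emph{bounded} on one of our
two spaces if this equation has an $L^2$ solution for each $f$ in the space
and $\|H^{q-1}_\phi f\|\leq C\|f\|$. The singular values of a bounded
operator $T$ are $s_k(T)=\inf\{\|T-F\|:\operatorname{rank}F<k\}$. They
decrease from $s_1(T)=\|T\|$ to the essential norm $\|T\|_e$, which is the
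distance from $T$ to the compact operators.

Our starting point is a theorem of \c{C}elik, \c{S}ahuto\u{g}lu, and Straube
(\cite{CSS1}, Theorem 1). It states that if $\D$ is convex,
$\phi\in C^1(\Dc)$, and $H^{q-1}_\phi$ is compact on $A^2_{(0,q-1)}(\D)$,
then $\phi$ is holomorphic along the $q$-dimensional analytic varieties in
$b\D$. It builds on \cite{FS,CS09,CCS}. The same authors later extended it
to $\phi\in C(\Dc)$ (\cite{CSS2}) and proved the converse for
$\phi\in C^1(\Dc)$ (\cite{CSS3}). More is known for operators on functions,
that is, for $q=1$. \v{C}u\v{c}kovi\'{c} and \c{S}ahuto\u{g}lu \cite{CS17}
estimated the essential norm on $C^1$ convex domains in $\C^2$, for $C^1$
symbols that are harmonic on the discs in the boundary. Zimmer \cite{Z2}
characterized boundedness and compactness for $L^2$ symbols on domains with
bounded intrinsic geometry, a class that includes the $\C$-convex domains.
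His criteria, like those of Luecking \cite{Lue} on the disc and Li \cite{Li}
on strongly pseudoconvex domains, involve the quantity
\[
G_\phi(D)=\inf\Big\{\Big(\frac{1}{|D|}\int_D|\phi-h|^2\Big)^{1/2}:
h \text{ holomorphic on } D\Big\}
\]
(or a weighted version of it) for balls $D$ of a fixed radius in the Bergman
metric. Here $|D|$ is the volume of $D$. For $q\geq2$ these balls do not
suffice. A $\dbar$-closed form can concentrate on arbitrarily small sets,
and the norm of a form refers to the Euclidean metric. The right sets
combine the two geometries.

A domain is \emph{$\C$-convex} if its nonempty intersections with complex
lines are connected and simply connected. Convex domains are examples. On a
bounded $\C$-convex domain $\D$, the formula
\begin{equation}\label{norm}
\|v\|_z^{-1}=\sup\{t>0: z+\zeta v\in\D\text{ for all }|\zeta|<t\}
\end{equation}
defines a norm on $\C^n$ for each $z\in\D$. A \emph{cell} is a set
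\[
Q(z,r)=\{w:\|w-z\|_z<1/2,\ |w-z|<r\},\qquad 0<r\leq\infty.
\]
Put $E(z)=Q(z,\infty)$. Let $\delta_q(z)$ be the largest radius of a
Euclidean ball with center $z$, in a complex affine subspace of dimension
$q$, that is contained in $E(z)$. We call $Q(z,r)$ a \emph{$q$-cell} if
$r\leq\delta_q(z)$, and we write $Q_q(z)=Q(z,\delta_q(z))$ for the largest
one. For example, at distance $d$ from the boundary of the unit ball, and
for $q\leq n-1$, a $q$-cell has width about $r$ in the complex tangential
directions and about $\min(r,d)$ in the normal direction, where $r$ ranges
from $0$ to about $\sqrt d$. Set
\[
\gamma^q_k(\phi)=\sup\Big\{\min_{1\leq i\leq k}G_\phi(Q_i):
Q_1,\ldots,Q_k\text{ are pairwise disjoint $q$-cells}\Big\}.
\]
In this section $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on
$n$, and $a\approx b$ means $a\lesssim b\lesssim a$.

\begin{theorem}\label{ThmMain}
Let $\D$ be a bounded $\C$-convex domain in $\C^n$, $2\leq q\leq n$, and
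$\phi\in L^2_{loc}(\D)$. Then $H^{q-1}_\phi$ is bounded on
$K^2_{(0,q-1)}(\D)$ if and only if $\gamma^q_1(\phi)<\infty$. In that case
\begin{equation}\label{main}
s_k(H^{q-1}_\phi)\approx\gamma^q_k(\phi)\qquad\text{for all }k\geq1.
\end{equation}
Moreover, with $Q$ ranging over the $q$-cells,
\begin{equation}\label{mainess}
\|H^{q-1}_\phi\|\approx\sup_Q G_\phi(Q),\qquad
\|H^{q-1}_\phi\|_e\approx\limsup_{|Q|\to0}G_\phi(Q).
\end{equation}
\end{theorem}

Thus $H^{q-1}_\phi$ is compact exactly when $G_\phi(Q)$ is bounded and tends
to zero with $|Q|$. It belongs to the Schatten class $S_p$, $0<p<\infty$,
exactly when $\sum_k\gamma^q_k(\phi)^p<\infty$. To our knowledge, even the
criteria for boundedness and compactness are new, also on the ball. In the
interior, small cells are Euclidean balls, and the conditions resemble the
$BMO$, $VMO$, and Schatten class criteria for commutators of singular
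integrals (\cite{CRW,Uch,JW,RS}). Near the boundary the cells become
arbitrarily eccentric, in up to $n$ different scales.

Every $(q+1)$-cell is a $q$-cell. So bounds on individual singular values
pass to higher form levels.

\begin{corollary}\label{CorUp}
Let $\D$ and $\phi$ be as in Theorem \ref{ThmMain}, and $2\leq q\leq n-1$. If
$H^{q-1}_\phi$ is bounded on $K^2_{(0,q-1)}(\D)$, then $H^q_\phi$ is bounded
on $K^2_{(0,q)}(\D)$, and $s_k(H^q_\phi)\lesssim s_k(H^{q-1}_\phi)$ for all
$k$.
\end{corollary}

On forms with holomorphic coefficients only the largest $q$-cells matter,
and only on average. Put\footnote{The integrand is upper semicontinuous,
because on a cell the infimum defining $G_\phi$ may be taken over
polynomials.}
\[
\Gamma_q(z)=\Big(\frac{1}{|E(z)|}\int_{E(z)}G_\phi(Q_q(w))^2\,dV(w)\Big)^{1/2}.
\]

\begin{theorem}\label{ThmHol}
Let $\D$ be a bounded $\C$-convex domain in $\C^n$, $1\leq q\leq n$, and
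$\phi\in L^2_{loc}(\D)$. Then $H^{q-1}_\phi$ is bounded on
$A^2_{(0,q-1)}(\D)$ if and only if $\Gamma_q$ is bounded. In that case, as an
operator on $A^2_{(0,q-1)}(\D)$, it satisfies
\[
\|H^{q-1}_\phi\|\approx\sup_{z\in\D}\Gamma_q(z),\qquad
\|H^{q-1}_\phi\|_e\approx\limsup_{z\to b\D}\Gamma_q(z).
\]
\end{theorem}

The case $q=1$ is a quantitative form of Zimmer's theorem for these domains.
For $q\geq2$ the conditions in the two theorems differ. If $\phi$ is the
characteristic function of a ball $B\Subset\D$, then $H^{q-1}_\phi$ is
compact on $A^2_{(0,q-1)}(\D)$, but small balls centered on $bB$ show that it
is not compact on $K^2_{(0,q-1)}(\D)$. The same symbol shows that Theorem
\ref{ThmMain} and Corollary \ref{CorUp} fail for $q=1$.

\smallskip

For continuous symbols the essential norm can be read off from the boundary.
A \emph{limit $q$-cell} is the relative interior of a Hausdorff limit of
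closures of $q$-cells $Q(z_j,r_j)$ with $z_j\to b\D$ and $\inf_j r_j>0$. When
$q=1$ we admit only the cells $Q_1(z_j)=E(z_j)$. A limit $q$-cell $V$ lies in
$b\D$ and is a convex open subset of a complex affine subspace of dimension
at least $q$. We compute $G_\phi(V)$ within that subspace.

\begin{theorem}\label{ThmCont}
Let $\D$ be a bounded $\C$-convex domain in $\C^n$, $1\leq q\leq n$, and
$\phi\in C(\Dc)$. Then, on $K^2_{(0,q-1)}(\D)$,
\begin{equation}\label{essbdry}
\|H^{q-1}_\phi\|_e\approx\sup\{G_\phi(V):V\text{ is a limit $q$-cell}\},
\end{equation}
where $\sup\emptyset=0$. If $H^{q-1}_\phi$ is compact on
$A^2_{(0,q-1)}(\D)$, then both sides vanish.
\end{theorem}

To relate this to varieties, suppose first that $\D$ is convex. For
$p\in\Dc$ let $I(p)=\{v:p+\zeta v\in\Dc\text{ for }|\zeta|\leq1\}$. The
\emph{complex face} through $p\in b\D$ is the relative interior of
$\Dc\cap(p+\operatorname{span}I(p))$. It is the maximal affine variety in
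$b\D$ through $p$ (compare \cite{FS,CSS2}). Being a convex domain in its
affine span, it has Hankel operators of its own.

\begin{corollary}\label{CorVar}
Let $\D$ be a bounded $\C$-convex domain in $\C^n$, $1\leq q\leq n-1$, and
$\phi\in C(\Dc)$.

(i) If $\D$ is convex and $F$ is a complex face of dimension at least $q$,
then
\[
\|H^{q-1}_{\phi|_F}\|\lesssim\|H^{q-1}_\phi\|_e,
\]
where the operators act on $K^2_{(0,q-1)}(F)$ and $K^2_{(0,q-1)}(\D)$,
respectively.

(ii) Assume that $\D$ is locally the region above the graph of a continuous
function. Then the right hand side of \eqref{essbdry} vanishes if and only
if $\phi\circ\psi$ is holomorphic for all holomorphic embeddings $\psi$ of
the $q$-dimensional polydisc into $b\D$.
\end{corollary}

Theorem \ref{ThmCont} and part (ii) contain the results of
\cite{CSS1,CSS2,CSS3} quoted above. Some hypothesis on the domain is needed.
Wang, Yuan, and Zhang \cite{WYZ} have constructed a smooth bounded
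pseudoconvex domain in $\C^3$ with a disc in the boundary and a compact
$\dbar$-Neumann operator $N_1$, so that $H^0_\phi$ is compact there for
every $\phi\in C(\Dc)$. The proofs of our three theorems use only two
properties of the norms \eqref{norm}, stated in section \ref{SecLocal}. With
suitable norms, they therefore also apply to strongly pseudoconvex domains,
and to products and intersections (see the remark after Lemma
\ref{LemAxioms}). We do not treat all domains with bounded intrinsic
geometry, and we make no attempt to optimize constants.

Section \ref{SecLocal} bounds the Hankel operator from below and from above
on small boxes. Section \ref{SecMain} adds a packing argument and proves
Theorem \ref{ThmMain}. Theorem \ref{ThmHol} is proved in section
\ref{SecHol}, and Theorem \ref{ThmCont} and Corollary \ref{CorVar} in section
\ref{SecCont}. The appendix contains five lemmas on $\C$-convexity and the
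$\dbar$-equation that are used along the way.

\section{Boxes and local estimates}\label{SecLocal}

Write $\cL_\lambda(z;v)=\sum\lambda_{z_j\overline{z}_k}(z)v_j\overline{v}_k$.
From now on, $\D$ is a bounded pseudoconvex domain with a continuous family
of norms $\|\cdot\|_z$ such that, for some $\Lambda\geq1$:
\begin{itemize}
\item[(A1)] If $\|w-z\|_z\leq3/4$, then $w\in\D$ and
$\Lambda^{-1}\|\cdot\|_z\leq\|\cdot\|_w\leq\Lambda\|\cdot\|_z$.
\item[(A2)] There is a real $\lambda\in C^\infty(\D)$ with
$|\partial\lambda(z)(v)|\leq\Lambda\|v\|_z$ and
$\cL_\lambda(z;v)\geq\|v\|_z^2$.
\end{itemize}
By Lemma \ref{LemAxioms}, the norms \eqref{norm} on a $\C$-convex domain
qualify, with $\Lambda=\Lambda(n)$. Constants, including those implied by
the words `boundedly many', may depend on $n$ and $\Lambda$ only. We fix $q$
and $\phi$ and abbreviate $H=H^{q-1}_\phi$, $G=G_\phi$, and
$\gamma_k=\gamma^q_k(\phi)$. The formal adjoint of $\dbar$ is $\vartheta$.

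If $D$ is convex and symmetric about a point, $tD$ is its dilate about that
point. Two such sets are \emph{comparable} if each lies in a translate of a
bounded dilate of the other. Note that $G(D)\lesssim G(D')$ when
$D\subset D'$ and $|D|\approx|D'|$. It follows from (A1) that as $z\to b\D$,
the set $E(z)$ leaves every compact subset of $\D$ and $|E(z)|\to0$.

\smallskip

By John's ellipsoid theorem, for each $z$ there are orthonormal coordinates
and numbers $\tau_1\geq\cdots\geq\tau_n$, depending on $z$, such that
\begin{equation}\label{tau}
\|v\|_z^2\approx\sum_j\frac{|v_j|^2}{\tau_j^2},\qquad
\delta_q(z)\approx\tau_q,\qquad
|Q(z,r)|\approx\prod_j\min(r,\tau_j)^2.
\end{equation}
The set $Q_q(z)$ is the unit ball about $z$ of the norm
\[
N_z(v)=\max\big(2\|v\|_z,\,|v|/\delta_q(z)\big),
\]
and $N_w\approx N_z$ when $\|w-z\|_z\leq3/4$.

A \emph{box} is a product of open squares, one in each complex coordinate of
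an orthonormal system. Fix $\ep=\ep(n,\Lambda)>0$ small enough for the
finitely many inclusions below that are attributed to its smallness. Let
$P(z)$ be the box centered at $z$, in the coordinates of \eqref{tau}, whose
$j$-th side $a_j$ is the largest power of $2$ not exceeding
$\ep\min(\tau_j,\tau_q)$. Thus $a_1=\cdots=a_q\geq\cdots\geq a_n$. Choose a
maximal family of points $z_\nu$ for which the boxes $cP(z_\nu)$ are
disjoint, where $c$ is a small constant. By (A1) and maximality, the boxes
$P_\nu=P(z_\nu)$ cover $\D$.

For $r=a_1,a_1/2,a_1/4,\ldots$, divide $5P_\nu$ into congruent boxes with
sides $\min(r,a_j)$, $1\leq j\leq n$. Such a box $R$ has \emph{scale}
$r(R)=r$. Let $\cD_\nu$ be the collection of all these boxes. It contains
$P_\nu$, and any two of its members are nested or disjoint. Let $\cD$ be the
disjoint union of the $\cD_\nu$. For $R\in\cD$ with center $z_R$ put
\[
x_R=G(7R),\qquad B_R=B(z_R,8n\,r(R)),\qquad Q_R=Q(z_R,8n\,r(R)),
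\]
where $B(z,r)$ is the Euclidean ball. Let $P_\nu^*$ be the union of the
$Q_R$ with $R\in\cD_\nu$. A box $R\in\cD_\nu$ is comparable to $Q(z,r(R))$
whenever $\|\cdot\|_z\approx\|\cdot\|_{z_\nu}$. We have the following facts.
\begin{itemize}
\item[(a)] $Q_R$ is a $q$-cell, $8R\subset Q_R\subset B_R$, and
$x_R\lesssim G(Q_R)$.
\item[(b)] Each $P_\nu^*$, and each $\frac54Q_q(z)$, meets boundedly many of
the sets $P_{\nu'}^*$.
\item[(c)] A Euclidean ball of radius $\lesssim r$ contains the centers of
boundedly many boxes of scale $r$ from any one $\cD_\nu$.
\item[(d)] To each $q$-cell $Q$ one can assign a box $R\in\cD$ with
$|R|\approx|Q|$ and $G(Q)\lesssim G(\frac54Q)\lesssim x_R$, in such a way that
only boundedly many members of a disjoint family receive the same box.
\end{itemize}
Indeed, (a) holds because $\ep$ is small. In (b), the corresponding disjoint
boxes $cP_{\nu'}$ are comparable to $P_\nu$ (respectively $Q_q(z)$) and lie
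in a bounded dilate of it, so we can compare volumes. In (c), a side of a
box either has length $r$ or is one fifth of the side of $5P_\nu$. For (d),
let $Q=Q(z,r)$, and take a power of two $r'\approx r$ so small that it
occurs as a scale in every $\cD_\nu$ for which $P_\nu$ meets $\frac54Q$. The
boxes of scale $r'$ that meet $\frac54Q$ are bounded in number and comparable
to $Q$, and their closures cover $\frac54Q$. By Lemma \ref{LemPatch}, the one
with the largest $x_R$ satisfies the estimate. All cells that receive $R$
lie in a bounded dilate of $R$, and comparing volumes gives the last
assertion.

\smallskip

The lower bound below is where closed forms of positive degree differ from
holomorphic functions: they can be cut off.

\begin{proposition}\label{PropLower}
If $q\geq2$ and $H$ is bounded on $K^2_{(0,q-1)}(\D)$, then
$x_R\lesssim\|\one_{8R}H\|$ for all $R\in\cD$.
\end{proposition}

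\begin{proof}
Let $c_0$ be the constant of Lemma \ref{LemPeak}, and let $h$ be the
holomorphic function which that lemma associates with
$Q=Q(z_R,16n\,r(R)/c_0)$. As $\ep$ is small, $8R\subset c_0Q$. Thus
$|h|\geq1/2$ on $8R$, and $\int_{\D\cap2B_R}|h|^2\lesssim|R|$. Choose
$\chi\in C_0^\infty(2B_R)$ with $\chi=1$ on $B_R$ and
$|\nabla\chi|\lesssim1/r(R)$. Let $w$ be the coordinates of $R$, centered at
$z_R$. For an increasing multi-index $K=(k_1,\ldots,k_{q-1})$ set
\[
f_K=h\,\dbar(\chi\wb_{k_1})\wedge d\wb_{k_2}\wedge\cdots\wedge d\wb_{k_{q-1}}.
\]
Then $f_K\in K^2_{(0,q-1)}(\D)$, $\|f_K\|^2\lesssim|R|$, and
$f_K=h\,d\wb_K$ on $8R$. Lemma \ref{LemLocal}, with $\psi=\phi h$ and
$u_K=Hf_K$, gives $G_{\phi h}(7R)\lesssim\|\one_{8R}H\|$. Division by $h$
shows that $x_R\leq2G_{\phi h}(7R)$.
\end{proof}

The upper bound is a relative of the commutator theorem of \cite{CRW} and
the div-curl lemma of \cite{CLMS}, and its last step is the classical
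Carleson measure estimate for paraproducts. Decomposing a commutator over
Whitney regions in order to estimate singular values goes back to \cite{RS}.
The additional issue here is uniformity in the ratios $a_j/a_{j+1}$, which we
obtain by first splitting the symbol. We write $\|\cdot\|_{HS}$ for the
Hilbert--Schmidt norm.

\begin{proposition}\label{PropUpper}
Let $P=P_\nu$ and $\mu>0$, and assume that
$e=\sum_{R\in\cD_\nu}(x_R^2-\mu^2)_+$ is finite. Then there are operators
$T',T'':L^2_{(0,q-1)}(3P)\to L^2_{(0,q-1)}(2P)$ with
\[
\|T'\|\lesssim\mu,\qquad\|T''\|_{HS}^2\lesssim e,
\]
such that $\dbar(T'f+T''f)=\dbar(\phi f)$ on $2P$ whenever $\dbar f=0$ on
$3P$.
\end{proposition}

\begin{proof}
We use the coordinates $w$ of $P$, centered at $z_\nu$. Let $f$ be
$\dbar$-closed on $3P$, extended by zero, and let $g=\vartheta\eta$, where
$\eta$ is a smooth $(0,q)$-form with compact support in $2P$. We must write
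$\langle\phi f,g\rangle$ as $\langle(T'+T'')f,g\rangle$.

\emph{Step 1: splitting the symbol.} Let $\pi_j$ be the Bergman projection of
the $j$-th factor of $5P$, acting in the variable $w_j$. Put
$\Pi_m=\pi_{m+1}\cdots\pi_n$, with $\Pi_n$ the identity. On $5P$,
\[
\phi=\Pi_0\phi+\sum_{l=1}^n(\Pi_l-\Pi_{l-1})\phi.
\]
The function $\Pi_0\phi$ is holomorphic and contributes nothing to
$\langle\phi f,g\rangle$. So fix $l$, and put $\psi=(\Pi_l-\Pi_{l-1})\phi$ and
$b=a_l$. Then $\psi$ is holomorphic in $w_{l+1},\ldots,w_n$. For
$R\in\cD_\nu$ with $R\subset3P$ and $r(R)\leq b$, define
\[
y_R^2=G_\psi(2R)^2\ \text{ if }r(R)<b,\qquad
y_R^2=G_\psi(2R)^2+\frac1{|R|}\int_R|\psi|^2\ \text{ if }r(R)=b.
\]
We claim that for some constant $C$,
\begin{equation}\label{ycontrol}
\sum_R(y_R^2-C\mu^2)_+\lesssim e.
\end{equation}

For $1\leq m<n$ split the variables as $(w',w'')\in\C^m\times\C^{n-m}$, so
that $R=R'\times R''$ and $P=P'\times P''$. Let $R_i=R'\times R_i''$,
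$1\leq i\leq p$, be the boxes in $\cD_\nu$ with the same scale and the same
first factor as $R$. The $R_i''$ tile $5P''$. Define $h$ on $2R'\times5P''$
by letting it equal, on $2R'\times R_i''$, the best holomorphic approximation
to $\phi$ in $L^2(7R_i)$. Then $h$ is holomorphic in $w'$, so $\Pi_mh$ is
holomorphic, and
\[
\int_{2R'\times5P''}|\Pi_m(\phi-h)|^2\lesssim|R|\sum_ix_{R_i}^2.
\]
Since $\Pi_m(\phi-h)$ is holomorphic in $w''$ and $2R''\subset4P''$, the mean
value inequality in $w''$ yields
\begin{equation}\label{average}
G_{\Pi_m\phi}(2R)^2\lesssim\frac1p\sum_{i=1}^px_{R_i}^2.
\end{equation}
For $m=0$ the left hand side is zero, and for $m=n$ it is $\lesssim x_R^2$.

If $r(R)=b$, split the variables with $m=l-1$. Now $R''$ is a translate of
$P''$ inside $3P''$, so $R'\times5P''\subset7R$. The orthogonal projection
$\Pi_l-\Pi_{l-1}$ acts in $w''$ and annihilates holomorphic functions. Hence
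$\int_R|\psi|^2\lesssim|R|x_R^2$.

A given box occurs on the right of \eqref{average} for at most $p$ boxes
$R$. So these estimates and the convexity of $t\mapsto(t-\mu^2)_+$ prove
\eqref{ycontrol}. Call $R$ \emph{heavy} if $y_R^2>2C\mu^2$, and \emph{light}
otherwise. Then
\begin{equation}\label{heavy}
\sum_{R\text{ heavy}}y_R^2\lesssim e.
\end{equation}

\emph{Step 2: a homotopy formula.} Let $\rho\geq0$ be a smooth radial
function on $\C$ with integral one and support in $\{|\zeta|<1/4\}$. For
$0<r\leq b$ put $r_j=\min(r,a_j)$, and let $J_r$ be convolution with
$\rho_r(w)=\prod_jr_j^{-2}\rho(w_j/r_j)$. Because $\rho$ is radial,
\[
-\frac{\partial\rho_r}{\partial r}
=\sum_{i:\,a_i>r}\frac{\partial}{\partial\wb_i}\Big(\frac{2\wb_i}{r}\rho_r\Big)
\]
except at the finitely many values $r=a_i$. Let $\iota_i$ be the adjoint of
$d\wb_i\wedge$, and put
$U_ru=\sum_{i:\,a_i>r}(2r^{-1}\wb_i\rho_r)*\iota_iu$. From
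$\dbar\iota_i+\iota_i\dbar=\partial/\partial\wb_i$, and by taking adjoints,
we get
\[
-\partial_rJ_r=\dbar U_r+U_r\dbar=\vartheta U_r^*+U_r^*\vartheta.
\]
The forms $J_rg$ and $U_r^*g$ have compact support in $\frac52P$. On that
box $\dbar J_rf=0$ and $U_r\dbar f=0$. Also $\vartheta g=0$ and
$\vartheta J_rg=0$. As $r\to0$, $J_rf\to f$ in $L^2$ and $J_rg\to g$
uniformly. Differentiating $\langle\psi J_rf,J_rg\rangle$ in $r$ and
integrating by parts therefore gives
\begin{multline}\label{homotopy}
\langle\psi f,g\rangle=\langle\psi J_bf,J_bg\rangle\\
+\int_0^b\Big(\langle r\dbar\psi\wedge J_rf,U_r^*g\rangle
-\langle r\dbar\psi\wedge U_rf,J_rg\rangle\Big)\frac{dr}{r}.
\end{multline}
For now the integral is an improper one at $0$, and $\dbar\psi$ is a
distribution. Only the derivatives $\partial\psi/\partial\wb_j$ with $j\leq l$
occur, and for these $r_j=r$. This is the purpose of Step 1.

Let $\kappa$ be the logarithmic potential on $\C$ with
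$\kappa_{\zeta\overline\zeta}=\delta_0-\rho$, where $\delta_0$ is the Dirac
mass. It vanishes for $|\zeta|\geq1/4$, since $\rho$ is radial with integral
one. Put $\theta^0=\rho_{\overline\zeta}$ and
$\theta^1=\kappa_{\overline\zeta}$, both in $L^1(\C)$. For $j\leq l$ and
$w\in3P$ let
\[
\Psi^s_r(w)=\int_\C\theta^s(\zeta)\,
\psi(w_1,\ldots,w_j-r\zeta,\ldots,w_n)\,dV(\zeta),\qquad s=0,1.
\]
Then
\[
r\frac{\partial\psi}{\partial\wb_j}
=\Psi_r^0+r^2\frac{\partial^2\Psi_r^1}{\partial w_j\partial\wb_j}.
\]
Insert this into \eqref{homotopy} and move the two derivatives onto the
smooth factors. The integral becomes a sum of boundedly many terms
\begin{equation}\label{para}
\int_0^b\!\int_{3P}\Psi_r\,(\alpha_r*f_I)\,\overline{(\alpha_r'*g_{I'})}\,
dV\frac{dr}{r},
\end{equation}
where $\Psi_r$ is one of the functions above and $f_I$, $g_{I'}$ are
coefficients of $f$ and $g$. The kernels $\alpha_r$ and $\alpha_r'$ are
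supported in $\{|w_i|\leq r_i/4\text{ for all }i\}$ and are
$O(\prod r_i^{-2})$. One of them comes from a term of $U_r$ or $U_r^*$, with
index $i$. It vanishes for $r\geq a_i$. For $r<a_i$ it is a dilate of a fixed
test function whose integral in $w_i$ is zero, so its Fourier transform is
$O(\min(r|\xi_i|,(r|\xi_i|)^{-1}))$. The estimates that follow are symmetric
in $f$ and $g$, so assume that this kernel is $\alpha_r$. By Plancherel's
theorem,
\begin{equation}\label{square}
\int_0^b\|\alpha_r*u\|^2\,\frac{dr}{r}\lesssim\|u\|^2,\qquad u\in L^2(\C^n).
\end{equation}
Similarly, $|\widehat{\theta^s}(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$, and
$\theta^s$ annihilates holomorphic functions. For $w\in R$ and $r\leq r(R)$
we may thus replace $\psi$ in $\Psi_r(w)$ by $(\psi-h)\one_{2R}$, with any
$h$ holomorphic on $2R$. Plancherel's theorem gives
\begin{equation}\label{carleson}
\int_0^{r(R)}\!\!\int_R|\Psi_r|^2\,dV\frac{dr}{r}\lesssim|R|\,y_R^2.
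\end{equation}

\emph{Step 3: estimates.} We now estimate \eqref{para} and
$\langle\psi J_bf,J_bg\rangle$ as sesquilinear forms in arbitrary
$f\in L^2(3P)$ and $g\in L^2(2P)$. For \eqref{para} it suffices, by
\eqref{square}, to split the map
\[
u\mapsto\overline{\Psi_r}\,(\alpha_r'*u)\in L^2(3P\times(0,b],\,dV\,dr/r)
\]
into a part of norm $\lesssim\mu$ and a part with squared Hilbert--Schmidt
norm $\lesssim e$. The sets $W(R)=R\times(r(R)/2,r(R)]$ partition
$3P\times(0,b]$ up to a null set. On $W(R)$ we have
$\|\alpha_r'\|^2\lesssim1/|R|$. So by \eqref{carleson} and \eqref{heavy}, the
part of the map on the heavy $W(R)$ has squared Hilbert--Schmidt norm
$\lesssim e$.

Let $\omega$ be the measure $|\Psi_r|^2dV\,dr/r$ restricted to the light
$W(R)$. Let $\mathcal M$ be the strong maximal operator, which is bounded on
$L^2$. On $W(R)$ we have $|\alpha_r'*u|\leq C'\inf_R\mathcal Mu$. Given
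$t>0$, consider the maximal ones among the light boxes contained in
$\{\mathcal Mu>t\}$. They are disjoint, and the corresponding sets
$R\times(0,r(R)]$ cover $\omega$-almost all of $\{|\alpha_r'*u|>C't\}$. By
\eqref{carleson},
\[
\omega\{|\alpha_r'*u|>C't\}\lesssim\mu^2\,|\{\mathcal Mu>t\}|.
\]
Hence $\int|\alpha_r'*u|^2d\omega\lesssim\mu^2\|u\|^2$, as required. In
particular, \eqref{para} converges absolutely.

Finally, $\|J_b\|\leq1$, so for the first term of \eqref{homotopy} it
suffices to split $g\mapsto\overline\psi J_bg$. On a box $R$ of scale $b$ we
have $|J_bg|^2\lesssim|R|^{-1}\int_{2R}|g|^2$, and
$\|\rho_b\|^2\lesssim1/|R|$. So the part on the light boxes of scale $b$ has
norm $\lesssim\mu$. By \eqref{heavy}, the part on the heavy ones has squared
Hilbert--Schmidt norm $\lesssim e$. Adding up all terms for all $l$ produces
$T'$ and $T''$.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{SecMain}

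In this section $q\geq2$. Let $\beta_k$ be the supremum of
$\min_ix_{R_i}$ over all $R_1,\ldots,R_k\in\cD$ for which the cells $Q_{R_i}$
are pairwise disjoint. By (a), $\beta_k\lesssim\gamma_k$. Proposition
\ref{PropLower} is useful for disjoint boxes, whereas Proposition
\ref{PropUpper} involves all boxes, including long nested chains. The next
proposition closes this gap.

\begin{proposition}\label{PropPack}
There is a constant $L$ such that if $\sup_Rx_R<\infty$ and $\mu>\beta_k$,
then
\[
\sum_{R\in\cD}(x_R^3-L\mu^3)_+\lesssim k\mu^3.
\]
\end{proposition}

\begin{proof}
Call $R$ \emph{bad} if $x_R>\mu$. Let $k_\nu$ be the maximal number of bad
boxes in $\cD_\nu$ whose balls $B_R$ are disjoint. By (b), the indices $\nu$
split into boundedly many classes within which the sets $P_\nu^*$ are
disjoint. For $R\in\cD_\nu$ we have $Q_R\subset B_R\cap P_\nu^*$, so the sum
of the $k_\nu$ over a class is less than $k$. Thus
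\begin{equation}\label{knu}
\sum_\nu k_\nu\lesssim k.
\end{equation}
By (c), there are then $\lesssim k$ bad boxes of any one scale.

Let $M$ be a large power of $2$. Call $S\in\cD$ a \emph{child} of $R$, and
write $S\prec R$, if $r(S)=r(R)/M$ and $S$ meets $7R$. The closures of the
children cover $7R$, and $B_S\subset B_R$ when $S\prec R$. By \eqref{tau},
(b), and (c), the following hold with constants independent of $M$. Each box
is a child of boundedly many boxes. The doubles of the children of $R$ have
bounded overlap, and each child contains a translate of $(c/M)R$, for a
constant $c>0$. Finally,
\[
\sum_{S\prec R}|S|\lesssim|R|,\qquad |S|\lesssim M^{-2q}|R|\leq M^{-4}|R|.
\]
Lemma \ref{LemPatch} and H\"older's inequality give
$x_R^3\lesssim M^3\sum_{S\prec R}(|S|/|R|)x_S^3$. Therefore
\begin{equation}\label{onestep}
x_R^3\leq C_1M^3\mu^3+\frac{C_1}{M}\sum_{S\prec R,\ S\text{ bad}}x_S^3,
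\end{equation}
with $C_1\geq1$ independent of $M$.

A Euclidean ball meets at most $C_0=3^{2n}$ disjoint balls of equal or larger
radius. By (b) and (c) there is an $N_0$, independent of $M$, such that among
any $N_0$ children of a box, some $C_0+1$ belong to the same $\cD_\nu$ and
have disjoint balls. Call $R$ \emph{rich} if it has at least $N_0$ bad
children. Now fix $M$ so large that $M/(2C_1)$ exceeds both $N_0$ and the
number of boxes of which a given box can be a child.

We claim that there are $\lesssim k$ rich boxes. For each rich box select
$C_0+1$ bad children with disjoint balls in a single $\cD_\nu$, and assign
the box to this $\nu$. By (b) and (c), the boxes assigned to $\nu$ split into
boundedly many collections in which scales differ by powers of $M$ and boxes
of equal scale have disjoint balls. Take finitely many boxes from one such
collection and run through them in order of decreasing scale. We build a
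family of bad boxes in $\cD_\nu$ with disjoint balls, starting from the empty
family. When we reach $R$, we remove the members whose balls meet $B_R$ and
insert the selected children of $R$. The balls of children of earlier boxes
of scale $r(R)$ miss $B_R$, and all other members have scale at least $r(R)$.
So at most $C_0$ members are removed, while $C_0+1$ are inserted. The family
grows at each step, and hence the collection has at most $k_\nu$ elements.
The claim follows from \eqref{knu}.

Put $L=2C_1M^3$ and $u_R=(x_R^3-L\mu^3)_+$. Inserting
$x_S^3\leq L\mu^3+u_S$ into \eqref{onestep} gives
\[
u_R\leq\frac{C_1}{M}\sum_{S\prec R}u_S
\]
when $R$ is not rich. When $R$ is rich, the same holds with an additional
term $C\mu^3$. Let $\Sigma(r)$ be the sum of the $u_R$ over the boxes of scale
$r$, and let $\mathcal N(r)$ be the number of rich boxes of that scale. Then
\[
\Sigma(r)\leq\tfrac12\Sigma(r/M)+C\mu^3\mathcal N(r).
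\]
Only bad boxes contribute to $\Sigma(r)$, so
$\Sigma(r)\lesssim k\sup_Rx_R^3$, uniformly in $r$. We may therefore iterate
and obtain $\Sigma(r)\leq C\mu^3\sum_{j\geq0}2^{-j}\mathcal N(r/M^j)$. Summing
over $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
If $H$ is bounded, then $\gamma_1\lesssim\sup_Rx_R\lesssim\|H\|$ by (d) and
Proposition \ref{PropLower}. Assume from now on that $\gamma_1<\infty$. Then
$\sup_Rx_R<\infty$ by (a).

Let $\mu>\beta_k$. If $x^3>2L\mu^3$, then $x^2\leq2(x^3-L\mu^3)/\mu$. So
Proposition \ref{PropPack} implies
\[
\sum_{R\in\cD}(x_R^2-\mu_1^2)_+\lesssim k\mu^2,\qquad\mu_1=(2L)^{1/3}\mu.
\]
Apply Proposition \ref{PropUpper} with $\mu_1$ to every $P_\nu$. Because the
boxes $3P_\nu$ have bounded overlap, the resulting operators combine to
\[
T',T'':K^2_{(0,q-1)}(\D)\to\bigoplus_\nu L^2_{(0,q-1)}(2P_\nu),\qquad
\|T'\|\lesssim\mu,\quad\|T''\|_{HS}^2\lesssim k\mu^2.
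\]
Lemma \ref{LemGlue} glues the local solutions of $\dbar u=\dbar(\phi f)$. It
shows that $Hf$ is defined and that $\|Hf\|\lesssim\|(T'+T'')f\|$. Hence $H$
is bounded, and $s_i(H)\lesssim\mu+s_i(T'')$. With
$\sigma_k=\sum_{i\leq k}s_i(H)^2$, we conclude that
$\sigma_k\lesssim k\beta_k^2$.

Conversely, suppose that $Q_{R_1},\ldots,Q_{R_k}$ are disjoint. Unit vectors
$g_i$ supported in $8R_i$ are orthonormal, so that
$\sum_i\|H^*g_i\|^2\leq\sigma_k$ by Ky Fan's inequality. Taking the supremum
over the $g_i$ and using Proposition \ref{PropLower}, we get
$\sum_ix_{R_i}^2\lesssim\sum_i\|\one_{8R_i}H\|^2\leq\sigma_k$. Thus
\begin{equation}\label{kyfan}
\sigma_k\approx k\beta_k^2.
\end{equation}

Next let $i\leq k$, and suppose that $G\geq t$ on $i$ disjoint $q$-cells. By
(d), the boxes assigned to these cells are $\approx i$ in number, and each
has $x_R\gtrsim t$. Proposition \ref{PropPack} gives $it^3\lesssim k\mu^3$ for
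all $\mu>\beta_k$. That is,
\begin{equation}\label{regular}
\gamma_i\lesssim(k/i)^{1/3}\beta_k,\qquad i\leq k.
\end{equation}
In particular $\gamma_k\approx\beta_k$. Moreover, \eqref{kyfan} and
\eqref{regular} give $\sigma_{mk}\gtrsim m^{1/3}\sigma_k$ for all positive
integers $m$. Fix $m$ so that $\sigma_{mk}\geq2\sigma_k$ for all $k$. Then
\[
k\,s_k(H)^2\leq\sigma_k\leq\sigma_{mk}-\sigma_k\leq mk\,s_k(H)^2.
\]
Together with \eqref{kyfan}, this proves \eqref{main}. The case $k=1$ is the
first estimate in \eqref{mainess}.

One of any $k$ disjoint cells has volume at most $|\D|/k$. Therefore
$\|H\|_e\approx\lim_k\gamma_k\leq\limsup_{|Q|\to0}G(Q)$. On the other hand,
if $\mu>\beta_k$, then only finitely many boxes have $x_R^3>2L\mu^3$, by
Proposition \ref{PropPack}. Using (d) and letting $k\to\infty$, we obtain
\begin{equation}\label{esslower}
\limsup_{|Q|\to0}G(Q)\lesssim\limsup_{|Q|\to0}G(\tfrac54Q)
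\lesssim\lim_k\beta_k\approx\|H\|_e.
\end{equation}
This proves the second estimate in \eqref{mainess}.
\end{proof}

\section{Proof of Theorem \ref{ThmHol}}\label{SecHol}

\begin{proof}[Proof of Theorem \ref{ThmHol}]
In this proof $H$ acts on $A^2_{(0,q-1)}(\D)$. Write $x_\nu=G(7P_\nu)$, and
let $h_\nu$ be the best holomorphic approximation to $\phi$ in $L^2(7P_\nu)$.
For $f\in A^2_{(0,q-1)}(\D)$, the form $u_\nu=(\phi-h_\nu)f$ solves
$\dbar u_\nu=\dbar(\phi f)$ on $2P_\nu$. If $w\in P_\nu$, then
$7P_\nu\subset(2\Lambda)^{-1}Q_q(w)$, as $\ep$ is small. By the mean value
inequality,
\[
\frac1{|P_\nu|}\int_{2P_\nu}|u_\nu|^2\lesssim x_\nu^2\sup_{2P_\nu}|f|^2
\lesssim\frac{G(Q_q(w))^2}{|E(w)|}\int_{\Lambda^{-1}E(w)}|f|^2.
\]
If $z\in\Lambda^{-1}E(w)$, then $w\in E(z)$ and $|E(z)|\approx|E(w)|$. We
integrate over $w\in P_\nu$, sum over $\nu$, and apply Fubini's theorem and
Lemma \ref{LemGlue}. The result is that $Hf$ is defined and
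\[
\|Hf\|^2\lesssim\int_\D\Gamma_q^2\,|f|^2
\]
whenever the right hand side is finite. Restriction to a compact subset of
$\D$ is a compact operator on $A^2_{(0,q-1)}(\D)$, so both upper bounds
follow.

Assume now that $H$ is bounded, and fix $z\in\D$. Let $Z$ be the set of those
$\nu$ for which $P_\nu$ meets $\frac54Q_q(w)$ for some $w\in E(z)$. By Lemma
\ref{LemPatch}, $G(\frac54Q_q(w))^2\lesssim\sum x_\nu^2$, where the sum is
over the $P_\nu$ that meet $\frac54Q_q(w)$. For a given $\nu$, the points $w$
for which this happens form a set of volume $\lesssim|P_\nu|$. Hence
\begin{equation}\label{discrete}
|E(z)|\,\Gamma_q(z)^2+|Q_q(z)|\,G(\tfrac54Q_q(z))^2
\lesssim\sum_{\nu\in Z}|P_\nu|x_\nu^2.
\end{equation}
For $\nu\in Z$ we have $\|\cdot\|_{z_\nu}\approx\|\cdot\|_z$ and
$\|z_\nu-z\|_z\lesssim1$. We can therefore select boundedly many points $y$
among these $z_\nu$ so that each $z_\nu$, $\nu\in Z$, lies in one of the sets
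$\frac{c_0}2E(y)$. Then $8P_\nu\subset c_0E(y)$, as $\ep$ is small. Let $h$
be the function of Lemma \ref{LemPeak} for the cell $E(y)$. As in Proposition
\ref{PropLower}, Lemma \ref{LemLocal} gives
\[
|P_\nu|x_\nu^2\lesssim\sumprime_{|K|=q-1}\int_{8P_\nu}|H(h\,d\wb_K)|^2.
\]
The right hand side does not depend on the choice of orthonormal coordinates
$w$, so we may use the same ones for all $\nu$. We sum over $\nu$ and use
$\|h\|^2\lesssim|E(y)|\approx|E(z)|$. With \eqref{discrete}, this gives
\[
\Gamma_q(z)^2+\frac{|Q_q(z)|}{|E(z)|}\,G(\tfrac54Q_q(z))^2
\lesssim\max_y\|\one_{E(y)}H\|^2.
\]
In particular $\sup\Gamma_q\lesssim\|H\|$. As $z\to b\D$, we have
$|E(y)|\to0$, and so $\|\one_{E(y)}F\|\to0$ for every compact operator $F$.
Consequently
\begin{equation}\label{holess}
\limsup_{z\to b\D}\Big(\Gamma_q(z)^2
+\frac{|Q_q(z)|}{|E(z)|}\,G(\tfrac54Q_q(z))^2\Big)\lesssim\|H\|_e^2,
\end{equation}
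which contains the remaining estimate.
\end{proof}

\section{Proofs of Theorem \ref{ThmCont} and Corollary \ref{CorVar}}
\label{SecCont}

\begin{proof}[Proof of Theorem \ref{ThmCont}]
Let the cells $Q^j=Q(z_j,r_j)$ converge to a limit $q$-cell $V$ of dimension
$m$. We first show that, along a subsequence,
\begin{equation}\label{limit}
\limsup_jG(Q^j)\lesssim G(V)\lesssim\liminf_jG(\tfrac54Q^j).
\end{equation}
Write $Q^j=\Phi_j(D_j)$, where $\Phi_j$ is a complex affine isomorphism with
$\Phi_j(0)=z_j$ and $B(0,1)\subset D_j\subset B(0,C)$. Passing to a
subsequence, we may assume that the $D_j$ converge to a balanced convex
domain $D$, and the $\Phi_j$ to an affine map $\Phi$. Then $V=\Phi(D)$, and
$\phi\circ\Phi_j\to\phi\circ\Phi$ uniformly on $\frac43D$. We make a unitary
change of variables in the source and identify the span of $V$ affinely with
$\C^m$, so that $\Phi$ becomes the projection onto the first $m$ coordinates.
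Neither operation affects the quantities $G$.

For a holomorphic polynomial $p$ on $\C^m$,
\[
\limsup_jG(Q^j)^2\leq\frac1{|D|}\int_D|(\phi-p)\circ\Phi|^2
\lesssim\frac1{|V|}\int_V|\phi-p|^2.
\]
Polynomials are dense in the Bergman space of the balanced domain $V$, and
the first estimate in \eqref{limit} follows. For the second, cover $V$ by the
closures of those cubes $S$ of a grid in $\C^m$, of small fixed side, that
meet $V$. For each $S$ there is a cube $S''\subset\C^{n-m}$ of the same side
with $2S\times S''\subset\frac65D$. Also $\frac65D\subset\frac54D_j$ for large
$j$. By Fubini's theorem,
\[
G_\phi(2S)\leq G_{\phi\circ\Phi}(2S\times S'')
\lesssim\liminf_jG(\tfrac54Q^j).
\]
Lemma \ref{LemPatch}, in $\C^m$, completes the proof of \eqref{limit}.

On $K^2_{(0,q-1)}(\D)$ we have
\[
\limsup_{|Q|\to0}G(\tfrac54Q)\lesssim\|H\|_e\lesssim\limsup_{|Q|\to0}G(Q).
\]
For $q\geq2$ this is \eqref{mainess} and \eqref{esslower}. For $q=1$, with
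$Q$ ranging over the cells $E(z)$ only, it follows from Theorem \ref{ThmHol}
and \eqref{holess}. The first inequality and \eqref{limit} give
$G(V)\lesssim\|H\|_e$ for every limit $q$-cell $V$. Now choose cells $Q^j$
that realize the $\limsup$ on the right. If $\inf_jr_j=0$, this $\limsup$ is
zero, by the uniform continuity of $\phi$. Otherwise $z_j\to b\D$, a
subsequence converges to a limit $q$-cell $V$, and \eqref{limit} gives
$\|H\|_e\lesssim G(V)$. This proves \eqref{essbdry}.

Finally, let $H$ be compact on $A^2_{(0,q-1)}(\D)$, and let $Q^j\to V$ as
above. Since $\inf_jr_j>0$ and $\D$ is bounded, the ratios $|Q^j|/|E(z_j)|$
have a positive lower bound. So \eqref{holess} implies $G(\frac54Q^j)\to0$,
and $G(V)=0$ by \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorVar}]
(i) By convexity, $I((1-t)p+tp')\supset(1-t)I(p)$ for $p,p'\in\Dc$ and
$0<t<1$. It follows that the span of $I(p)$ is the same for all $p\in F$.
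Hence $I(p)$ is the closed unit ball of the norm \eqref{norm} of $F$ at $p$.
Fix $p\in F$ and $p'\in\D$, and put $z_t=(1-t)p+tp'$. The closed unit ball
$I(z_t)$ of $\|\cdot\|_{z_t}$ contains $(1-t)I(p)$, and all its limit points
as $t\to0$ lie in $I(p)$. Therefore $E(z_t)$ converges to the cell $E(p)$ of
$F$. Likewise, if $Q(p,r)$ is a $q$-cell of $F$, then the $Q(z_t,(1-t)r)$ are
$q$-cells of $\D$ that converge to it. Now apply Theorem \ref{ThmMain} (or
Theorem \ref{ThmHol}, if $q=1$) to $F$, and Theorem \ref{ThmCont} to $\D$.

(ii) A limit $q$-cell is an open subset of an affine space of dimension at
least $q$. So holomorphy along embedded $q$-dimensional polydiscs implies
holomorphy on every limit $q$-cell. For the converse it suffices to show that
an embedding $\psi$ maps a neighborhood of a given point, say $0$, into a
limit $q$-cell. By hypothesis there is a vector $v$ such that
$\psi_t=\psi+tv$ maps a fixed ball about $0$ into $\D$ for all small $t>0$.
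Put $z_t=\psi_t(0)$. By Lemma \ref{LemAxioms},
\[
\|\psi(\zeta)-\psi(0)\|_{z_t}\leq C_\psi|\zeta|
\]
for $\zeta$ near $0$, uniformly in $t$. In particular
$\|\psi'(0)\zeta\|_{z_t}\leq C_\psi|\zeta|$. As $\psi'(0)$ has rank $q$, the
numbers $\delta_q(z_t)$ are bounded away from zero. Hence $\psi_t$ maps a
fixed neighborhood of $0$ into $\frac12Q_q(z_t)$. Letting $t\to0$ along a
suitable sequence gives the required limit $q$-cell.
\end{proof}

\section{Appendix}

The lemmas collected here are variants of known results. We include proofs
because we need uniform constants. The kernel and metric estimates in the
first one are due to Nikolov, Pflug, and Zwonek \cite{NPZ}, and the bound on
the gradient to Zimmer \cite{Z1}.

\begin{lemma}\label{LemAxioms}
On a bounded $\C$-convex domain $\D$, \eqref{norm} defines a continuous family
of norms that satisfies (A1) and (A2) with $\Lambda=\Lambda(n)$. If $g$ is a
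holomorphic map of the unit disc into $\D$, then
$\|g(\zeta)-g(0)\|_{g(0)}\leq4|\zeta|/(1-|\zeta|)^2$.
\end{lemma}

\begin{proof}
We use two basic facts (\cite{APS}, section 2.3). Every point outside $\D$
lies on a complex hyperplane that misses $\D$, and the image of $\D$ under a
nonconstant complex affine function is simply connected. Let $\ell$ range
over the nonconstant affine functions without zeros in $\D$, and define
linear functionals by $\ell_z(v)=(\ell(z+v)-\ell(z))/\ell(z)$. By the first
fact,
\[
\|v\|_z=\sup_\ell|\ell_z(v)|.
\]
So $\|\cdot\|_z$ is a norm. The identity $\ell_w=\ell_z/(1+\ell_z(w-z))$
gives continuity and (A1). By Koebe's theorem, the conformal radius of
$\ell(\D)$ at $\ell(z)$ is at most $4|\ell(z)|$. The Schwarz lemma and the
growth theorem for the Riemann map, applied to $\ell\circ g$, give the last
assertion.

Let $\mathbf K$ be the Bergman kernel of $\D$. The mean value property gives
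$\mathbf K(z,z)\leq1/|E(z)|$. Choose $\ell^1,\ldots,\ell^n$ so that
$\Delta=|\det(\ell^1_z,\ldots,\ell^n_z)|$ is at least half its supremum. By
Cramer's rule, $\|v\|_z\leq2n\max_j|\ell^j_z(v)|$, and so
$|E(z)|\gtrsim\Delta^{-2}$. The map $(\ell^j/\ell^j(z))_j$ sends $\D$ into a
product of simply connected planar domains whose conformal radii at $1$ are
at most $4$. Hence $\mathbf K(z,z)\gtrsim\Delta^2\gtrsim1/|E(z)|$. It follows
that
\[
|\mathbf K(w,z)|^2\leq\mathbf K(w,w)\mathbf K(z,z)\lesssim\mathbf K(z,z)^2,
\qquad w\in E(z).
\]
Cauchy's estimate now shows that $\lambda(z)=16\log\mathbf K(z,z)$ satisfies
$|\partial\lambda(z)(v)|\lesssim\|v\|_z$. The Bergman metric dominates the
Carath\'eodory metric. The latter is at least $\|v\|_z/4$, as one sees by
composing the functions $\ell$ with Riemann maps. Thus
$\cL_\lambda(z;v)\geq\|v\|_z^2$.
\end{proof}

\emph{Remark:} Let $\D$ have a smooth strictly plurisubharmonic defining
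function $\varrho$. Put $\lambda=-C\log(-\varrho)$ and
$\|v\|_z^2=\cL_\lambda(z;v)$. Then (A2) holds, and for large $C$ Taylor's
formula gives (A1). Both properties pass to products and to components of
finite intersections: take the maximum of the norms and the sum of the
functions $\lambda$. Theorems \ref{ThmMain}--\ref{ThmCont} thus hold on these
domains, with the cells defined by these norms and with constants depending
on $n$ and $\Lambda$.

\smallskip

We use H\"ormander's theorem \cite{Hor} in the following form (\cite{Dem},
Chapter VIII, Theorem 6.1). For a $(0,p)$-form $\xi$, $p\geq1$, and
$|K|=p-1$, let $\xi^K=(\xi_{1K},\ldots,\xi_{nK})\in\C^n$. If $\varphi$ is
smooth and strictly plurisubharmonic, define pointwise
\[
|\alpha|_\varphi=\sup\Big\{|\langle\alpha,\xi\rangle|:
\sumprime_K\cL_\varphi(z;\xi^K)\leq1\Big\}.
\]
On a pseudoconvex domain, if $\alpha$ is $\dbar$-closed and locally square
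integrable, then $\dbar v=\alpha$ has a solution with
\begin{equation}\label{hormander}
\int|v|^2e^{-\varphi}\leq\int|\alpha|_\varphi^2\,e^{-\varphi},
\end{equation}
provided the right hand side is finite.

\begin{lemma}\label{LemPeak}
There is a constant $c_0=c_0(n,\Lambda)\in(0,1)$ such that for every cell
$Q=Q(z,r)$, $0<r\leq\infty$, some holomorphic function $h$ on $\D$ satisfies
$|h|\geq1/2$ on $c_0Q$ and $\int_{\D\cap B(z,r)}|h|^2\lesssim|Q|$.
\end{lemma}

\begin{proof}
Choose a Hermitian norm $|\cdot|_*$ whose unit ball about $z$ lies in $Q$ and
is comparable to $Q$. Let $\chi$ be a fixed cutoff function of $|w-z|_*$ that
is supported in this ball and equals one near $z$. Put $t=1/(2\Lambda^2)$ and
\[
\varphi_0(w)=r^{-2}|w-z|^2-e^{-t(\lambda(w)-\lambda(z))}.
\]
By (A2), $\varphi_0$ is strictly plurisubharmonic, and $\varphi_0\leq1$ on
$\D\cap B(z,r)$. On $Q$ we have $|\lambda-\lambda(z)|\lesssim1$, so there
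$|\varphi_0|\lesssim1$ and $\cL_{\varphi_0}(w;v)\gtrsim|v|_*^2$. For a large
constant $C$ and $0<s<1$, the weight
$\varphi=C\varphi_0+n\chi\log(|w-z|_*^2+s)$ is therefore strictly
plurisubharmonic, with $\cL_\varphi(w;v)\geq|v|_*^2$ on $Q$. Apply
\eqref{hormander} to $\alpha=\dbar\chi$ and take a weak limit as $s\to0$. We
obtain $v$ with $\dbar v=\dbar\chi$ and
$\int_{\D\cap B(z,r)}|v|^2\lesssim|Q|$, and such that $|v|^2|w-z|^{-2n}$ is
integrable near $z$. So $h=\chi-v$ is holomorphic, $h(z)=1$, and the integral
bound holds. Cauchy's estimates give $|h-1|\leq1/2$ on $c_0Q$.
\end{proof}

The next lemma is the patching argument of \cite{Lue,Li}, with attention to
scale.

\begin{lemma}\label{LemPatch}
Let $D\subset\C^m$, $m\leq n$, be a bounded convex domain that is balanced
about its center, and let $0<t\leq1$. Suppose that $D$ is covered by the
closures of finitely many boxes $R_i$, that each $R_i$ contains a translate
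of $tD$, and that the $2R_i$ have bounded overlap. If $\phi$ is square
integrable on the $2R_i$, then
\[
|D|\,G(D)^2\lesssim t^{-2}\sum_i|R_i|\,G(2R_i)^2.
\]
\end{lemma}

\begin{proof}
After an affine change of variables, $B(0,1)\subset D\subset B(0,C)$. There
is then a partition of unity $\{\chi_i\}$ on $D$, with $\chi_i$ supported in
$2R_i$ and $|\nabla\chi_i|\lesssim1/t$. Let $h_i$ be the best holomorphic
approximation to $\phi$ in $L^2(2R_i)$, and put $F=\sum\chi_ih_i$. Then
$F-\phi=\sum\chi_i(h_i-\phi)$ and $\dbar F=\sum(h_i-\phi)\dbar\chi_i$. The
squared norms of both in $L^2(D)$ are dominated by the right hand side of the
claim. By \eqref{hormander} with $\varphi=|w|^2$, the distance from $F$ to
the holomorphic functions in $L^2(D)$ is $\lesssim\|\dbar F\|$.
\end{proof}

The global version rests on the estimate of Donnelly and Fefferman
\cite{DF}, which we derive by the method of Berndtsson and Charpentier
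\cite{BC}. Potentials as in (A2) were applied to Hankel operators in
\cite{CSS3,Z2}.

\begin{lemma}\label{LemGlue}
Let $F$ be a $(0,q-1)$-form on $\D$ with locally integrable coefficients.
Suppose that $u_\nu\in L^2_{(0,q-1)}(2P_\nu)$, $\dbar u_\nu=\dbar F$ on
$2P_\nu$, and $\sum_\nu\|u_\nu\|^2<\infty$. Then $\dbar u=\dbar F$ has a
solution on $\D$ with $\|u\|^2\lesssim\sum_\nu\|u_\nu\|^2$.
\end{lemma}

\begin{proof}
Take a partition of unity $\chi_\nu\in C_0^\infty(2P_\nu)$ with
$|\partial\chi_\nu(z)(v)|\lesssim N_z(v)$. The form $u'=\sum\chi_\nu u_\nu$
satisfies $\dbar u'=\dbar F+\alpha$, where
$\alpha=\sum\dbar\chi_\nu\wedge u_\nu$ is $\dbar$-closed. Let $\xi$ be a
$(0,q)$-form at $z$. Every increasing multi-index $J$ of length $q$ has an
entry $j\geq q$. So in the coordinates of \eqref{tau},
\[
\sumprime_K\|\xi^K\|_z^2\approx\sumprime_J|\xi_J|^2\sum_{j\in J}\tau_j^{-2}
\gtrsim\delta_q(z)^{-2}|\xi|^2.
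\]
Hence $\sum'_KN_z(\xi^K)^2\lesssim\sum'_K\cL_\lambda(z;\xi^K)$. For a real
function $\chi$ we have
$\langle\xi,\dbar\chi\wedge u\rangle=\sum'_K\partial\chi(\xi^K)\overline{u_K}$.
It follows that, pointwise,
\[
|\alpha|_\lambda^2\lesssim\sum_\nu\one_{2P_\nu}|u_\nu|^2,\qquad
|\dbar\lambda\wedge v|_\lambda\leq\Lambda|v|.
\]
Let $t=1/(2\Lambda^2)$, and let $\D'\Subset\D$ be pseudoconvex. Let $v$ be the
minimal solution of $\dbar v=\alpha$ in $L^2(\D',e^{-t\lambda})$. Then
$e^{t\lambda}v$ is orthogonal to the $\dbar$-closed forms in
$L^2(\D',e^{-2t\lambda})$. So \eqref{hormander}, with $\varphi=2t\lambda$,
gives
\[
\int_{\D'}|v|^2\leq\frac1{2t}\int_{\D'}|\alpha+t\dbar\lambda\wedge v|_\lambda^2
\leq\frac1t\int_\D|\alpha|_\lambda^2+\frac12\int_{\D'}|v|^2.
\]
Absorb the last term, exhaust $\D$ by domains $\D'$, and pass to a weak limit
$v$. Then $u=u'-v$ is the desired solution.
\end{proof}

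\begin{lemma}\label{LemLocal}
Let $R$ be a box, in coordinates $w$, with sides
$r_1=\cdots=r_q\geq\cdots\geq r_n$, and let $\psi\in L^2(8R)$. Suppose that
$u_K\in L^2_{(0,q-1)}(8R)$ and $\dbar u_K=\dbar(\psi\,d\wb_K)$ for each
increasing $K$ of length $q-1$. Then
$|R|\,G_\psi(7R)^2\lesssim\sum'_K\|u_K\|^2$.
\end{lemma}

\begin{proof}
Given $j$, choose $K\subset\{1,\ldots,q\}\setminus\{j\}$. For
$\eta\in C_0^\infty(8R)$,
\[
\langle\partial\psi/\partial\wb_j,\eta\rangle
=\langle u_K,\vartheta(\eta\,d\wb_j\wedge d\wb_K)\rangle.
\]
The right hand side contains $\partial\eta/\partial w_i$ only for
$i\in K\cup\{j\}$, and $r_j\leq r_i$ for these $i$. Hence
\[
|\langle r_j\,\partial\psi/\partial\wb_j,\eta\rangle|
\leq\|u_K\|\Big(\sum_i\|r_i\,\partial\eta/\partial w_i\|^2\Big)^{1/2}.
\]
Put $X^2=|R|^{-1}\sum'_K\|u_K\|^2$, and then rescale the variables so that
$R$ becomes a unit cube. The last estimate says that the norm of $\dbar\psi$
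in $W^{-1}(8R)$ is $\lesssim X$. The operator $\dbar\vartheta+\vartheta\dbar$
acts on coefficients as a multiple of the Laplacian. Solving the Dirichlet
problem, we find a $(0,1)$-form $v\in W_0^1(8R)$ with
$(\dbar\vartheta+\vartheta\dbar)v=\dbar\psi$ and $\|v\|_1\lesssim X$. Applying
$\dbar$ shows that $\dbar v$ has harmonic coefficients. By interior
estimates, $\dbar(\psi-\vartheta v)=\vartheta\dbar v$ has norm $\lesssim X$ in
$L^2(7R)$. Now \eqref{hormander} on $7R$, together with
$\|\vartheta v\|\lesssim X$, gives $G_\psi(7R)\lesssim X$.
\end{proof}

\end{document}
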